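\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Schr\"odinger maps]{Low-regularity Schr\"odinger maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu and Kenig showed that the problem
\begin{equation*}
\partial_ts=s\times\Delta s\ \text{ on }\R^d\times[-1,1],\qquad s(0)=s_0,
\end{equation*}
has a Lipschitz flow for small data in $H^\sigma_Q(\R^d;\Sp)$, $d\geq2$,
$\sigma>(d+1)/2$. We give a short proof of their theorem, based on one virial
identity, one classical Strichartz inequality, and the inverse function theorem.
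\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $d\geq 2$ and $I=[-1,1]$. The subject of this note is the Cauchy problem for
Schr\"odinger maps $s:\R^d\times I\to\Sp\subset\R^3$,
\begin{equation}\label{SM}
\begin{cases}
\partial_ts=s\times\Delta s\ \text{ on }\R^d\times I;\\
s(0)=s_0.
\end{cases}
\end{equation}
For weak solutions the right-hand side is read as
$\sum_l\partial_l(s\times\partial_ls)$. We write $H^\sigma$ for the Sobolev space
on $\R^d$, with values in $\mathbb{C}$ or $\R^3$. Given $Q\in\Sp$, set
\begin{equation*}
H^\sigma_Q=\{f:\R^d\to\Sp:\ f-Q\in H^\sigma\},\qquad
H^\infty_Q=\bigcap_{\sigma\geq0}H^\sigma_Q,
\end{equation*}
the distance in $H^\sigma_Q$ being $\|f-g\|_{H^\sigma}$. With
$\Zp=\{0,1,\ldots\}$, the result we reprove is \cite[Theorem 1.1]{IoKe}.

\begin{theorem}[Ionescu--Kenig]\label{Main1}
Let $\sigma>(d+1)/2$ and $Q\in\Sp$. For some $\epsilon=\epsilon(d,\sigma)>0$, the
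following statements hold on the ball
$\mathcal{B}=\{s_0\in H^\sigma_Q:\|s_0-Q\|_{H^\sigma}<\epsilon\}$.

(a) If $s_0\in\mathcal{B}\cap H^\infty_Q$, then \eqref{SM} has exactly one solution
$S(s_0)\in C(I;H^\infty_Q)$.

(b) The map $S$ has exactly one Lipschitz extension
$S:\mathcal{B}\to C(I;H^\sigma_Q)$, and $S(s_0)$ solves \eqref{SM} weakly for every
$s_0\in\mathcal{B}$.

(c) For each $n\in\Zp$, $S$ sends $\mathcal{B}\cap H^{\sigma+n}_Q$ into
$C(I;H^{\sigma+n}_Q)$, and
\begin{equation}\label{lip}
\sup_{t\in I}\|S(s_0)(t)-S(s_0')(t)\|_{H^{\sigma+n}}
\leq C(d,\sigma,n,R)\,\|s_0-s_0'\|_{H^{\sigma+n}}
\end{equation}
whenever $s_0,s_0'\in\mathcal{B}$ lie within distance $R$ of $Q$ in $H^{\sigma+n}_Q$.
\end{theorem}

Stronger results are known. Bejenaru \cite{Be1} reached $\sigma>d/2$ by using the
null structure of the equation. Small data in the critical Besov space were treated
for $d\geq3$ in \cite{IoKe2} and \cite{Be2}, and small data in the critical Sobolev
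space for $d\geq 2$ in \cite{BeIoKeTa}. Our aim is only to simplify the proof of
Theorem \ref{Main1}; the argument below ignores the null structure and does not
recover these improvements.

The difficulty in all of these works is to regain the derivative lost in the
nonlinear term. In \cite{IoKe} this is done, in the spirit of \cite{KePoVe}, with
local smoothing and maximal function estimates in sums of $X^{\sigma,b}$-type spaces
and directional Lebesgue spaces. For cubic terms one can drop the $X^{\sigma,b}$
component (see \cite{BeIoKeTa} and \cite[Sections 3--4]{Gu}). One then still needs a
decomposition into directions, local smoothing, a maximal function estimate proved by
stationary phase, and inhomogeneous versions of both estimates. The recent proof of
the critical Besov result in \cite{Be3} is organized instead around Bourgain's bilinear
$L^2$ estimate \cite{Bo}, with source terms measured by testing against solutions. Our
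scheme has the same outline. However, the space in \cite{Be3} is $V^2_\Delta$ with three
further structures added, and its analysis uses bilinear restriction theory below $L^2$.

Bourgain's estimate can also be obtained by integration by parts, from the virial
identity of Planchon and Vega \cite{PlVe}. This identity was applied to Schr\"odinger
maps by Dodson \cite{Do} (see \cite{WaZh} and \cite{TuZh} for related work on periodic
domains), and to forced test waves for the mass-critical NLS by Wang \cite{Wa}. The
work closest to ours is that of Ifrim and Tataru \cite{IfTa1,IfTa2}. From it we take the
idea of measuring a source term by the $L^1$ norms of its products with translates of
the solution. The results of \cite{IfTa2} cover general cubic quasilinear equations
for $\sigma>(d+1)/2$. They rest on a paradifferential bootstrap and on an earlier theory
of smooth solutions, and they give Lipschitz dependence in a weaker topology rather
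than \eqref{lip}.

Our proof has three ingredients. The first is a Banach space built from the quantity
of Ifrim and Tataru. We test a source term, in absolute value, against all waves for
which this quantity and one Strichartz norm are bounded. The linear estimate
(Lemma \ref{linear}) then takes a few lines, because the dual wave which detects the
Strichartz norm is itself an admissible test wave. Together with the virial identity
(Lemma \ref{bilinear}), this replaces all the linear theory listed above. The second
is to leave $(i\partial_t+\Delta)u$ on the right-hand side of the equation for the
stereographic coordinate $u$. The equation becomes exactly cubic, see \eqref{cubic}, so
no algebra property of the solution space and no estimates of higher degree are needed.
These two steps are what this note contributes. The third ingredient is a form of
Angenent's parameter trick \cite{An}: a smooth solution map which commutes with
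translations preserves higher regularity. Thus all the dispersive estimates are proved
for a single value of $\sigma$. Apart from textbook facts about Sobolev spaces and
calculus in Banach spaces, the only result we quote is the Strichartz inequality
\eqref{Str}.

Section \ref{reduc} derives Theorem \ref{Main1} from a statement about a scalar
equation, Theorem \ref{Main2}. Section \ref{notation} contains the definitions and the
bilinear estimate. The linear estimate and two product estimates are in section
\ref{estim}, and Theorem \ref{Main2} is proved in section \ref{proof}.

\section{Preliminary reductions}\label{reduc}

Fix $\sigma>(d+1)/2$. After a rotation of $\R^3$, we may take $Q=(0,0,1)$.

Uniqueness in part (a) follows from the energy argument of \cite{IoKe}. If
$s,s'\in C(I;H^\infty_Q)$ solve \eqref{SM}, then $q=s'-s$ satisfies
$\partial_tq=s'\times\Delta q+q\times\Delta s$ and $q(0)=0$. Pairing with $q-\Delta q$
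gives
\begin{equation*}
\frac12\frac{d}{dt}\|q\|_{H^1}^2
=\sum_{l=1}^d\int_{\R^d}\big[(q\times\partial_l\Delta s)\cdot\partial_lq
-(\partial_ls'\times\partial_lq)\cdot q\big]\,dx\leq C_{s,s'}\|q\|_{H^1}^2,
\end{equation*}
so $q=0$ by Gronwall's inequality; negative times are handled in the same way.

All Banach spaces are regarded as real. A map $\Phi$ between Banach spaces, with
$\Phi(0)=0$, is called \emph{regular} on an open ball $B$ centered at $0$ if it is
$C^\infty$ on $B$ and each derivative $D^l\Phi$ is bounded on $B$. It is called regular
if this holds for some such ball. By the chain rule, compositions of regular maps are
regular. We denote spatial translations by $f^y=f(\cdot+y)$, $y\in\R^d$.

\begin{lemma}\label{param}
Let $\Phi:B\subset H^\sigma\to C(I;H^\sigma)$ be regular on $B$, with
$\Phi(\phi^y)=\Phi(\phi)^y$ for all $\phi\in B$ and $y\in\R^d$. Then, for each $n\in\Zp$,
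$\Phi$ maps $B\cap H^{\sigma+n}$ into $C(I;H^{\sigma+n})$, and this map is Lipschitz on
sets that are bounded in $H^{\sigma+n}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{param}]
If $\phi\in B\cap H^{\sigma+n}$, then $y\mapsto\phi^y$ is a $C^n$ map from $\R^d$ to $B$.
Hence $y\mapsto\Phi(\phi)^y=\Phi(\phi^y)$ is a $C^n$ map into $C(I;H^\sigma)$.
Differentiating at $y=0$, we see that $\partial_x^\gamma\Phi(\phi)$, for
$1\leq|\gamma|\leq n$, is a fixed finite linear combination of the terms
\begin{equation*}
D^l\Phi(\phi)(\partial^{\gamma_1}\phi,\ldots,\partial^{\gamma_l}\phi)\in C(I;H^\sigma),
\qquad 1\leq l\leq n,\quad\gamma_1+\cdots+\gamma_l=\gamma.
\end{equation*}
By the mean value inequality, $\Phi$ and each $D^l\Phi$ are bounded and Lipschitz on $B$.
The lemma follows, since
$\|f\|_{H^{\sigma+n}}\approx\sum_{|\gamma|\leq n}\|\partial^\gamma f\|_{H^\sigma}$.
\end{proof}

As in \cite{IoKe}, we use stereographic coordinates. For $z\in\mathbb{C}$ and small
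$q\in\R^3$ let
\begin{equation*}
\Pi(z)=Q+\frac{2(\re z,\im z,-|z|^2)}{1+|z|^2}\in\Sp,\qquad
\Lambda(q)=\frac{q_1+iq_2}{2+q_3},
\end{equation*}
so that $\Pi(\Lambda(q))=Q+q$ if $Q+q\in\Sp$. The spaces $H^\sigma$ and $C(I;H^\sigma)$
are Banach algebras, and in a Banach algebra the map $a\mapsto(1+a)^{-1}-1$ is regular.
Therefore $\Lambda$ and $\Pi-Q$ define regular maps on both spaces.

Write $L=i\partial_t+\Delta$ and $\nabla u\cdot\nabla v=\sum_l\partial_lu\,\partial_lv$
(without conjugation). We have $\Pi(z)\times d\Pi_z(\zeta)=d\Pi_z(i\zeta)$, and the
pulled-back metric $4(1+|z|^2)^{-2}|dz|^2$ has Christoffel symbol
$-2\overline z/(1+|z|^2)$. So, for smooth $u$, the map $s=\Pi(u)$ satisfies
\begin{equation}\label{stereo}
\partial_ts-s\times\Delta s
=d\Pi_u\Big(-i\Big[Lu-\frac{2\overline u}{1+|u|^2}\nabla u\cdot\nabla u\Big]\Big).
\end{equation}
The bracket vanishes exactly when $u$ solves the equation in \eqref{cubic} below.

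\begin{theorem}\label{Main2}
There is a regular map $U$, from a ball of $H^\sigma$ to $C(I;H^\sigma)$, which commutes
with translations and is such that $u=U(\phi)$ satisfies $Lu\in L^2(\R^d\times I)$ and
\begin{equation}\label{cubic}
\begin{cases}
Lu=\overline u\,(2\nabla u\cdot\nabla u-u\,Lu)\ \text{ on }\R^d\times I;\\
u(0)=\phi.
\end{cases}
\end{equation}
\end{theorem}

To deduce Theorem \ref{Main1}, define
\begin{equation*}
S(s_0)=\Pi\big(U(\Lambda(s_0-Q))\big).
\end{equation*}
This function takes values in $\Sp$ and equals $s_0$ at $t=0$. Choose $\epsilon$ so small
that $U\circ\Lambda$ and $\Pi\circ U\circ\Lambda-Q$ are regular on the $\epsilon$-ball of
$H^\sigma(\R^d;\R^3)$, and that $\Lambda$ sends this ball into a ball on which $\Pi-Q$ is
regular. All these maps commute with translations. Lemma \ref{param} gives part (c) and,
for $n=0$, the Lipschitz bound in part (b). If $s_0\in\mathcal{B}\cap H^\infty_Q$, it also
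shows that $U(\Lambda(s_0-Q))$ and $S(s_0)-Q$ belong to $C(I;H^{\sigma+n})$ for every $n$.
Then $S(s_0)$ solves \eqref{SM} by \eqref{stereo}, which proves part (a).

Finally, let $s_0\in\mathcal{B}$ and let $\phi_j$ be the truncation of $\Lambda(s_0-Q)$
to frequencies $|\xi|\leq j$. Then $\Pi(\phi_j)\in H^\infty_Q$ and $\Pi(\phi_j)\to s_0$ in
$H^\sigma_Q$. Thus $\mathcal{B}\cap H^\infty_Q$ is dense in $\mathcal{B}$, and the extension
in part (b) is unique. The identity $\partial_ts=\sum_l\partial_l(s\times\partial_ls)$ passes
to limits in $C(I;H^\sigma_Q)$, because $H^\sigma\subset H^1\cap L^\infty$. It remains to
prove Theorem \ref{Main2}.

\section{Notation and a preliminary lemma}\label{notation}

Implicit constants depend only on $d$ and $\sigma$. We abbreviate $L^p(I;L^q(\R^d))$ to
$L^pL^q$, and $L^pL^p$ to $L^p_{x,t}$. Put
\begin{equation*}
r=\frac{2d}{d-1},\qquad\rho=\sigma-\frac12>\frac d2.
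\end{equation*}
In particular $H^\rho$ is an algebra. The pair $(4,r)$ is a non-endpoint admissible pair,
so the Strichartz inequality \cite[Theorem 2.3.3]{Ca} reads
\begin{equation}\label{Str}
\|w\|_{L^\infty L^2}+\|w\|_{L^4L^r}\lesssim\|g\|_{L^{4/3}L^{r'}}
\quad\text{for }w(t)=-i\int_0^te^{i(t-t')\Delta}g(t')\,dt'.
\end{equation}

Fix a smooth $\chi\geq0$ supported in $[2/3,3/2]$, with
$\sum_{k\in\mathbb{Z}}\chi(2^{-k}a)=1$ for $a>0$. Let $P_k$ be the spatial multiplier
with symbol $\chi(2^{-k}\langle\xi\rangle)$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
Note that $P_k=0$ for $k<0$. We write $P_{\leq k}$, $P_{<k}$, $P_{>k}$ for the
corresponding sums, and $\widetilde P_k=P_{k-1}+P_k+P_{k+1}$. The symbol of
$\widetilde P_k$ equals $1$ for $2^{k-1}\leq\langle\xi\rangle\leq2^{k+1}$. The kernels of
$P_k$ and $P_{\leq k}$ are bounded in $L^1(\R^d)$ uniformly in $k$.

For $k\in\Zp$ let $W_k$ be the set of $w\in H^1(I;L^2(\R^d))$ whose spatial Fourier
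transform is supported in $\{2^{k-2}\leq\langle\xi\rangle\leq2^{k+2}\}$. For $w\in W_k$
define
\begin{equation}\label{size}
[w]=\|w\|_{L^\infty L^2}+\|w\|_{L^4L^r}+\sup_{y\in\R^d}\|w^y\,Lw\|_{L^1_{x,t}}^{1/2}.
\end{equation}
This quantity is finite, homogeneous of degree one, and translation invariant. We will
not need a triangle inequality for it. On functions with frequencies $|\xi|\leq2^{k+2}$,
$\partial_l$ acts as convolution with a kernel of $L^1$ norm $\lesssim2^k$. Because of the
supremum in \eqref{size}, Minkowski's inequality gives
\begin{equation}\label{deriv}
[\partial_lw]\lesssim2^k[w],\qquad
\|\partial_lw\,Lw\|_{L^1_{x,t}}+\|w\,\partial_lLw\|_{L^1_{x,t}}\lesssim2^k[w]^2
\qquad(w\in W_k).
\end{equation}

The next lemma is Bourgain's estimate for forced waves. Its proof is the computation of
Planchon and Vega \cite{PlVe}, with the source terms retained as in \cite{IfTa1,IfTa2}.

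\begin{lemma}\label{bilinear}
If $j,k\in\Zp$, $u\in W_j$ and $v\in W_k$, then
\begin{equation}\label{bil}
\|uv\|_{L^2_{x,t}}\lesssim2^{(d-1)j/2}\,2^{-k/2}\,[u]\,[v].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{bilinear}]
If $j>k$, exchanging $u$ and $v$ gives a stronger inequality, so let $j\leq k$. By the
inequalities of H\"older and Bernstein (note that $r\leq 2d$),
\begin{equation*}
\|uv\|_{L^2_{x,t}}\leq\|u\|_{L^4L^{2d}}\|v\|_{L^4L^r}\lesssim2^{(d-2)j/2}[u][v].
\end{equation*}
This settles the case $k<j+10$. If $k\geq j+10$, the frequencies of $u\overline v$ satisfy
$|\xi|\geq2^{k-3}$. By Plancherel's theorem it is then enough to show that
\begin{equation}\label{grad}
\|\partial_l(u\overline v)\|_{L^2_{x,t}}^2\lesssim2^{(d-1)j}2^k[u]^2[v]^2,
\qquad l=1,\ldots,d.
\end{equation}

Take $l=1$ and write $x=(a,x')\in\R\times\R^{d-1}$. For $w\in\{u,v\}$ define the following
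functions of $(a,t)$:
\begin{equation*}
m_w=\int|w|^2\,dx',\qquad p_w=2\im\int\overline w\,\partial_aw\,dx',\qquad
e_w=4\int|\partial_aw|^2\,dx'-\partial_a^2m_w.
\end{equation*}
From $\partial_tw=i\Delta w-iLw$ we get the balance laws for mass and momentum,
\begin{equation}\label{balance}
\begin{split}
\partial_tm_w+\partial_ap_w&=\alpha_w:=2\im\int\overline w\,Lw\,dx',\\
\partial_tp_w+\partial_ae_w&=\beta_w:=2\re\int
\big(\overline{Lw}\,\partial_aw-\overline w\,\partial_aLw\big)\,dx'.
\end{split}
\end{equation}
Every term here belongs to $L^1(\R\times I)$, since $w\in H^1(I;H^n)$ for all $n$. By
\eqref{size}, \eqref{deriv} and $j\leq k$,
\begin{equation}\label{dens}
\|m_w\|_{L^\infty_tL^1_a}+\|\alpha_w\|_{L^1_{a,t}}\lesssim[w]^2,\qquad
\|p_w\|_{L^\infty_tL^1_a}+\|\beta_w\|_{L^1_{a,t}}\lesssim2^k[w]^2.
\end{equation}
Consider the absolutely continuous function
\begin{equation*}
M(t)=\iint_{a<b}\big(m_u(a)p_v(b)+m_v(a)p_u(b)\big)\,da\,db.
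\end{equation*}
By \eqref{balance}, $M'=J+E$, where
\begin{align*}
J&=\int_\R(m_ue_v+m_ve_u-2p_up_v)\,da,\\
E&=\iint_{a<b}\big(\alpha_u(a)p_v(b)+m_u(a)\beta_v(b)
+\alpha_v(a)p_u(b)+m_v(a)\beta_u(b)\big)\,da\,db.
\end{align*}
By \eqref{dens}, both $\sup_I|M|$ and $\int_I|E|\,dt$ are $\lesssim2^k[u]^2[v]^2$. Hence
\begin{equation}\label{Jbound}
\int_IJ\,dt\lesssim2^k[u]^2[v]^2.
\end{equation}

In $J$, an integration by parts replaces $-m_u\partial_a^2m_v-m_v\partial_a^2m_u$ by
$2\partial_am_u\,\partial_am_v$. Since
$\partial_am_w+ip_w=2\int\overline w\,\partial_aw\,dx'$, we have
\begin{equation*}
2\partial_am_u\,\partial_am_v-2p_up_v
=8\re\Big(\int\overline u\,\partial_au\,dx'\int\overline v\,\partial_av\,dy'\Big).
\end{equation*}
This is the cross term of a square, and we find that
\begin{equation}\label{square}
J=4\iiint|G|^2\,dx'\,dy'\,da,\qquad
G(a,x',y',t)=\partial_a\big(u(a,x',t)\,\overline v(a,y',t)\big).
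\end{equation}
As a function of $x'$, $G$ has frequencies $|\xi'|\leq2^{j+2}$. Bernstein's inequality in
$\R^{d-1}$ therefore gives
\begin{equation*}
|\partial_a(u\overline v)(a,y',t)|^2=|G(a,y',y',t)|^2
\lesssim2^{(d-1)j}\int|G(a,x',y',t)|^2\,dx'.
\end{equation*}
Integrating in $(a,y',t)$ and using \eqref{square} and \eqref{Jbound}, we obtain
\eqref{grad}.
\end{proof}

\section{Linear and nonlinear estimates}\label{estim}

For $k\in\Zp$ and $f\in L^2_{x,t}$ define
\begin{equation}\label{Nk}
\|f\|_{N_k}=\sup\big\{\|fw\|_{L^1_{x,t}}:\ w\in W_k,\ [w]\leq1\big\}.
\end{equation}
This is a continuous seminorm on $L^2_{x,t}$, because $\|f\|_{N_k}\leq\|f\|_{L^1L^2}$. It is
translation invariant, so
\begin{equation}\label{drop}
\|P_kf\|_{N_k}\lesssim\|f\|_{N_k}.
\end{equation}
Let $N$ be the space of $f\in L^2(I;H^\rho)$, and $F$ the space of $u\in C(I;L^2)$, for which
the respective norms
\begin{equation*}
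\|f\|_N=\|f\|_{L^2H^\rho}+\Big(\sum_{k\geq0}2^{2\sigma k}\|P_kf\|_{N_k}^2\Big)^{1/2},
\qquad\|u\|_F=\|u(0)\|_{H^\sigma}+\|Lu\|_N
\end{equation*}
are finite. A Cauchy sequence in $N$ converges in $L^2H^\rho$, and then in $N$ by Fatou's
lemma, so $N$ is complete. By Duhamel's formula, $u\mapsto(u(0),Lu)$ is an isometry of $F$
onto $H^\sigma\times N$ (with the sum norm), so $F$ is complete too. Translations are
isometries of both spaces.

\begin{lemma}\label{linear}
If $u\in F$, then $P_ku\in W_k$ for all $k\in\Zp$, and
\begin{equation}\label{lin}
\sum_{k\geq0}2^{2\sigma k}[P_ku]^2\lesssim\|u\|_F^2.
\end{equation}
In particular, $F$ embeds continuously in $C(I;H^\sigma)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $v=P_ku$. Then $\partial_tv=i\Delta v-iP_kLu\in L^2_{x,t}$, so $v\in W_k$. It suffices to
show that $[v]\lesssim A$, where $A=\|v(0)\|_{L^2}+\|Lv\|_{N_k}$. For $w\in W_k$ we have
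\begin{equation}\label{green}
i\frac{d}{dt}\int_{\R^d}v\,\overline w\,dx
=\int_{\R^d}\big(Lv\,\overline w-v\,\overline{Lw}\big)\,dx.
\end{equation}
Testing $Lv$ against $v^y$ in \eqref{Nk}, and using \eqref{green} with $w=v$, we get
\begin{equation}\label{two}
\sup_y\|v^y\,Lv\|_{L^1_{x,t}}\leq A[v],\qquad\|v\|_{L^\infty L^2}^2\leq A^2+2A[v].
\end{equation}

For the Strichartz norm, take $g\in C_c^\infty(\R^d\times I)$ with
$\|g\|_{L^{4/3}L^{r'}}\leq1$. Let $w\in W_k$ solve $Lw=\widetilde P_kg$, $w(0)=0$. Then
$[w]\lesssim1$, by \eqref{Str} and the H\"older inequality
$\|w^yLw\|_{L^1_{x,t}}\leq\|w\|_{L^4L^r}\|\widetilde P_kg\|_{L^{4/3}L^{r'}}$. Since
$\widetilde P_kv=v$, integrating \eqref{green} over $I$ gives
\begin{equation*}
\Big|\iint v\,\overline g\,dx\,dt\Big|=\Big|\iint v\,\overline{Lw}\,dx\,dt\Big|
\leq\big(A+2\|v\|_{L^\infty L^2}\big)[w].
\end{equation*}
By duality, $\|v\|_{L^4L^r}\lesssim A+\|v\|_{L^\infty L^2}$. Combined with \eqref{two}, this
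shows that $[v]\lesssim A+(A[v])^{1/2}$. As $[v]$ is finite, $[v]\lesssim A$.

Finally, \eqref{lin} implies that $\sum_kP_ku$ converges in $C(I;H^\sigma)$, with norm
$\lesssim\|u\|_F$.
\end{proof}

Combining \eqref{bil}, \eqref{deriv} and \eqref{lin}, we obtain, for $u\in F$ and $w\in W_k$,
\begin{equation}\label{gain}
\begin{split}
\sum_{j\geq0}\big(\|w\,P_ju\|_{L^2_{x,t}}+\|w\,\nabla P_ju\|_{L^2_{x,t}}\big)
&\lesssim2^{-k/2}[w]\sum_{j\geq0}2^{(d+1)j/2}[P_ju]\\
&\lesssim2^{-k/2}[w]\,\|u\|_F.
\end{split}
\end{equation}
The last step uses $\sigma>(d+1)/2$. Each of the two product estimates below gains half a
derivative from \eqref{gain}.

\begin{lemma}\label{products}
If $u,v\in F$ and $h\in L^2H^\rho$, then
\begin{align}
\|\nabla u\cdot\nabla v\|_{L^2H^\rho}&\lesssim\|u\|_F\|v\|_F,\label{prod1}\\
\|\overline u\,h\|_N&\lesssim\|u\|_F\|h\|_{L^2H^\rho}.\label{prod2}
\end{align}
\end{lemma}

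\begin{proof}[Proof of Lemma \ref{products}]
Write $\nabla u\cdot\nabla v=\sum_{k\geq0}g_k$, with convergence in $L^\infty L^1$, where
\begin{equation*}
g_k=\nabla P_{\leq k}u\cdot\nabla P_kv+\nabla P_ku\cdot\nabla P_{<k}v.
\end{equation*}
Apply \eqref{gain} to $u$ with $w=\partial_lP_kv$, and to $v$ with $w=\partial_lP_ku$. In view
of \eqref{deriv},
\begin{equation*}
2^{\rho k}\|g_k\|_{L^2_{x,t}}\lesssim
c_k:=2^{\sigma k}\big(\|u\|_F[P_kv]+\|v\|_F[P_ku]\big).
\end{equation*}
Since $P_jg_k=0$ for $j>k+2$, it follows that
\begin{equation*}
2^{\rho j}\|P_j(\nabla u\cdot\nabla v)\|_{L^2_{x,t}}\lesssim\sum_{k\geq j-2}2^{\rho(j-k)}c_k.
\end{equation*}
Young's inequality for sequences and \eqref{lin} now give \eqref{prod1}.

The $L^2H^\rho$ part of \eqref{prod2} holds because $H^\rho$ is an algebra and
$F\subset L^\infty H^\rho$. For the other part, the supports of the symbols show that
\begin{equation*}
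P_k(\overline uh)=P_k\big(\overline u\,P_{>k-5}h
+\widetilde P_k\overline u\cdot P_{\leq k-5}h\big).
\end{equation*}
Let $w\in W_k$ with $[w]\leq1$. By the Cauchy--Schwarz inequality and \eqref{gain},
\begin{equation*}
\|w\,\overline u\,P_{>k-5}h\|_{L^1_{x,t}}\lesssim2^{-k/2}\|u\|_F\|P_{>k-5}h\|_{L^2_{x,t}}.
\end{equation*}
By H\"older's inequality with $2/r+1/d=1$, and the embedding $H^\rho\subset L^d$,
\begin{equation*}
\|w\,\widetilde P_k\overline u\cdot P_{\leq k-5}h\|_{L^1_{x,t}}
\lesssim\|w\|_{L^4L^r}\|\widetilde P_ku\|_{L^4L^r}\|h\|_{L^2L^d}
\lesssim\|h\|_{L^2H^\rho}\sum_{|j-k|\leq1}[P_ju].
\end{equation*}
Using \eqref{drop}, we conclude that
\begin{equation*}
2^{\sigma k}\|P_k(\overline uh)\|_{N_k}\lesssim
\|u\|_F\,2^{\rho k}\|P_{>k-5}h\|_{L^2_{x,t}}
+\|h\|_{L^2H^\rho}\sum_{|j-k|\leq1}2^{\sigma j}[P_ju].
\end{equation*}
Both terms have $\ell^2_k$ norm $\lesssim\|u\|_F\|h\|_{L^2H^\rho}$: the first by Plancherel's
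theorem and $\rho>0$, the second by \eqref{lin}.
\end{proof}

\section{Proof of Theorem \ref{Main2}}\label{proof}

Define the real-trilinear map
\begin{equation*}
T(u_1,u_2,u_3)=\overline{u_1}\,(2\nabla u_2\cdot\nabla u_3-u_2\,Lu_3).
\end{equation*}
Since $H^\rho$ is an algebra,
\begin{equation*}
\|u_2\,Lu_3\|_{L^2H^\rho}\lesssim\|u_2\|_{L^\infty H^\rho}\|Lu_3\|_{L^2H^\rho}
\lesssim\|u_2\|_F\|u_3\|_F.
\end{equation*}
Together with Lemma \ref{products}, this shows that $T:F\times F\times F\to N$ is bounded,
with norm at most $K=K(d,\sigma)$. Therefore
\begin{equation*}
\Phi:F\to H^\sigma\times N,\qquad\Phi(u)=\big(u(0),\,Lu-T(u,u,u)\big),
\end{equation*}
is a continuous cubic polynomial, and \eqref{cubic} says that $\Phi(u)=(\phi,0)$.

The derivative $D\Phi(0)$ is the isometric isomorphism $u\mapsto(u(0),Lu)$. On the ball
$\|u\|_F<\delta=(6K)^{-1/2}$ we have $\|D\Phi(u)-D\Phi(0)\|\leq1/2$. Thus $\Phi$ is injective
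on this ball, and $\|D\Phi(u)^{-1}\|\leq2$ there. By the inverse function theorem, $\Phi$ has
a $C^\infty$ inverse $\Psi$, which is defined on the ball of radius $\delta/2$ in
$H^\sigma\times N$ and takes values in $\{\|u\|_F<\delta\}$. Differentiating the identity
\begin{equation*}
D\Psi=(D\Phi\circ\Psi)^{-1}
\end{equation*}
repeatedly expresses each $D^l\Psi$ as a polynomial in the bounded quantities $D\Psi$,
$D^2\Phi\circ\Psi$ and $D^3\Phi$. Hence $\Psi$ is regular. Translations are isometries which
commute with $\Phi$, so by injectivity they commute with $\Psi$. By Lemma \ref{linear},
$F$ embeds in $C(I;H^\sigma)$, so the map $U(\phi)=\Psi(\phi,0)$ has all the required
properties. Theorem \ref{Main2}, and with it Theorem \ref{Main1}, is proved. \qed

\begin{remark}
The boundedness of $I$ was used only qualitatively, for instance to know that $[w]$ is
finite and that $N$ is complete. Neither $K$ nor the constant in \eqref{lin} depends on the
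length of $I$. So Theorem \ref{Main1} holds on every compact interval containing $0$, with
the same $\epsilon$ and the same constants in \eqref{lip}.
\end{remark}

\end{document}
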